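\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sO}{\mathscr O}
\newcommand{\dbar}{\bar\partial}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The base of a Lagrangian fibration on a fourfold: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the base of a Lagrangian fibration on a complex
projective irreducible symplectic fourfold is $\p^2$. An identity of
differential forms replaces the study of degenerate fibers by the fact that all
smooth fibers have the same volume.
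\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \textit{symplectic form} on a complex manifold $M$ of dimension $2n$ is a
closed holomorphic $2$-form $\sigma$ such that $\sigma^n$ trivializes the
canonical bundle $\omega_M$. An $n$-dimensional subvariety is
\textit{Lagrangian} if $\sigma$ restricts to zero on its regular part. By a
\textit{Lagrangian fibration} we mean a proper surjective morphism $f:M\to X$
onto a normal variety whose fibers are connected and have only Lagrangian
components. In particular, all fibers have dimension $n$.

A projective manifold is \textit{irreducible symplectic} if it is simply
connected and its space of holomorphic $2$-forms is spanned by a symplectic
form. The study of Lagrangian fibrations on these manifolds starts from a theorem
of Matsushita.

\begin{thm}[{\cite[Thm.~2]{Mat99}; see \cite[Prop.~2.2]{GL14} for the
projectivity of $X$}]
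\label{thm-fano}
The base $X$ of a Lagrangian fibration on a projective irreducible symplectic
manifold is a klt Fano variety of Picard number $1$.
\end{thm}

Hwang \cite{Hwa08} showed that $X\cong\p^n$ if $X$ is smooth. For fourfolds, Ou
\cite[Thm.~1.2]{Ou19} proved that $X$ is either $\p^2$ or a certain surface
$S^n(E_8)$ with one singular point, of type $E_8$. Huybrechts and C.~Xu
\cite{HX22} excluded the second surface; see also \cite{BK18}. M\"uller and
Z.~Xu \cite{MX26} then obtained both results by one local argument, the simplest
earlier proof that we know. A recent preprint \cite{OAI26} treats all dimensions
by a much longer argument; see \cite{Kim26} and \cite{Liu26} for the case of
quotient singularities. Our purpose is to give a simpler proof of the
four-dimensional statement, in the sharp form that contains Ou's theorem.

\begin{thm}
\label{thm-main}
If $M$ is a complex projective irreducible symplectic fourfold and $f:M\to X$ is
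a Lagrangian fibration onto a normal surface, then $X\cong\p^2$.
\end{thm}

The argument is local on $X$. We call \textit{local Lagrangian fibration} a proper
surjective holomorphic map $h=(x,y):N\to B$ with the following properties.
\begin{enumerate}
\item $N$ is a K\"ahler fourfold with a symplectic form $\sigma$, and
$B\subseteq\C^2$ is a ball centered at $0$.
\item All components of all fibers are Lagrangian, and the smooth fibers are
connected.
\item The central fiber $F$, defined by the ideal $(x,y)$, is projective. It may
be non-reduced.
\end{enumerate}
Let $\eta$ be a K\"ahler form on $N$. We define holomorphic vector fields
$\xi_x,\xi_y$ and $(0,1)$-forms $\alpha_x,\alpha_y$ on $N$ by
\[
\sigma(\,\cdot\,,\xi_x)=dx,\qquad \sigma(\,\cdot\,,\xi_y)=dy,\qquad
\alpha_x=\eta(\xi_x,\,\cdot\,),\qquad \alpha_y=\eta(\xi_y,\,\cdot\,).
\]
Since $\dbar\eta=0$, both forms are $\dbar$-closed, so they define classes in
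$H^1(N,\sO_N)$. The first step is the following theorem (see section
\ref{sec-cohomology}).

\begin{thm}
\label{thm-cohomology}
For a local Lagrangian fibration, $H^*(F,\sO_F)$ is the exterior algebra on the
restrictions of the classes of $\alpha_x$ and $\alpha_y$.
\end{thm}

A comparison of two Euler characteristics then gives a fixed point theorem, which
rules out singular points of $X$ (see section \ref{sec-base}).

\begin{thm}
\label{thm-fixed}
Let $h=(x,y):N\to B$ be a local Lagrangian fibration. Let $g$ be an automorphism
of $N$ of prime order $p$ such that $g^*\sigma=\sigma$, $g^*x=\lambda x$ and
$g^*y=\mu y$, with constants $\lambda,\mu\neq1$. Then $g$ has a fixed point.
\end{thm}

These two statements and the outline of the proof come from earlier work. The
reduction to a fixed point problem is due to \cite{BK18} and \cite{HX22}. Theorem
\ref{thm-fixed}, and the idea of deducing it from $H^*(F,\sO_F)$, are due to
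M\"uller and Xu \cite[Thm.~3.1]{MX26}. Theorem \ref{thm-cohomology} is a form of
Matsushita's isomorphism $R^ih_*\sO_N\cong\Omega^i_B$ \cite{Mat05}; its
description by contraction with a K\"ahler form is used in \cite{AR21}.

The difficulty of the proof in \cite{MX26} lies in this isomorphism, which is
quoted there, and on which \cite{Ou19} and \cite{OAI26} also depend. Matsushita
proves it by analyzing the degenerate fibers over general points of the
discriminant, and then extending in codimension two by a reflexivity theorem.
Schnell \cite{Sch23} proves it with Hodge modules. Our contribution is to replace
this work by the pointwise identity
\[
\sigma^2\wedge\alpha_x\wedge\alpha_y=dx\wedge dy\wedge\eta^2 .
\]
It says that the trace of $\alpha_x\wedge\alpha_y$ is the volume of the fibers.
This is a non-zero constant, so the two classes cannot become dependent anywhere,
however singular the fiber is. We thus need no description of degenerate fibers,
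no reflexivity theorem and no classification of singular Fano surfaces. We also
do without the singular Lefschetz--Riemann--Roch theorem of \cite{BFQ79}, which
is used in \cite{MX26}.

Apart from textbook material, we quote only Theorem \ref{thm-fano} and Koll\'ar's
torsion-freeness theorem. The proofs in \cite{Ou19} and \cite{MX26} depend on both
as well. Even the second can be avoided: the appendix, which is not needed for
the rest of the paper, gives a longer proof of Theorem \ref{thm-fixed} that uses
no coherent cohomology.

\section{Notation and quoted results}

Let $h=(x,y):N\to B$ be a local Lagrangian fibration. We write $x,y$ both for the
coordinates of $B$ and for their pull-backs to $N$. The set $B^\circ$ of regular
values of $h$ is the complement of a proper analytic subset, and $F_w$ denotes
the fiber over $w\in B^\circ$. Every component of $N$ maps onto $B$ for dimension
reasons, so $N$ is connected.

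Since the fibers are Lagrangian, near any point of $h^{-1}(B^\circ)$ we can write
\begin{equation}
\label{eq-sigma}
\sigma=dx\wedge\phi_x+dy\wedge\phi_y ,
\end{equation}
where $dx,dy,\phi_x,\phi_y$ is a frame of $\Omega^1_N$. The last two vectors of
the dual frame are $\xi_x,\xi_y$. These fields trivialize the tangent bundle of
$F_w$, and they commute because the Poisson bracket $\sigma(\xi_x,\xi_y)$ is
zero. Hence $F_w$ is a complex torus (Liouville's theorem). By Stokes' formula,
the positive number $\int_{F_w}\eta^2$ does not depend on $w\in B^\circ$. We scale
$\eta$ so that
\begin{equation}
\label{eq-volume}
\int_{F_w}\eta^2=1\qquad\text{for all }w\in B^\circ .
\end{equation}

We will use the following two general results.

\begin{thm}[{\cite[Thm.~2.1]{Kol86}; in the analytic setting,
\cite[Thm.~6.5]{Tak95}}]
\label{thm-kollar}
Let $h:N\to B$ be a proper surjective holomorphic map between connected complex
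manifolds, with $N$ K\"ahler. Then $R^ih_*\omega_N$ is torsion-free for all
$i\geqslant0$.
\end{thm}

\begin{thm}[{\cite[Prop.~4.18]{KM98}, \cite{Pri67}}]
\label{thm-quotient}
A singular point of a klt surface has an analytic neighborhood isomorphic to
$B/G$, where $B\subseteq\C^2$ is a ball centered at $0$, and $G\neq\{1\}$ is a
finite subgroup of $U(2)$ acting freely on $B\setminus\{0\}$.
\end{thm}

\section{Cohomology of the central fiber}
\label{sec-cohomology}

This section is devoted to Theorem \ref{thm-cohomology}. We begin with the
consequence that will be used later.

\begin{cor}
\label{cor-euler}
Under the hypotheses of Theorem \ref{thm-fixed}, we have
\[
\chi(F,\sO_F)=0\qquad\text{and}\qquad
\sum_i(-1)^i\dim H^i(F,\sO_F)^g\geqslant1 .
\]
\end{cor}

\begin{proof}
By averaging, we may choose $\eta$ invariant under $g$. As $\sigma$ is also
invariant, we have $g^*\alpha_x=\lambda\alpha_x$ and $g^*\alpha_y=\mu\alpha_y$. By
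Theorem \ref{thm-cohomology}, $\chi(F,\sO_F)=1-2+1=0$, and the only odd cohomology
group $H^1(F,\sO_F)$ has no non-zero invariant element. On the other hand,
$1\in H^0(F,\sO_F)$ is invariant.
\end{proof}

\textit{Outline of the proof of Theorem \ref{thm-cohomology}.} We construct a
trace map on $R^2h_*\sO_N$ and show that it sends $\alpha_x\wedge\alpha_y$ to $1$.
It follows that the products of $\alpha_x$ and $\alpha_y$ span a free direct
summand of $\bigoplus_i R^ih_*\sO_N$. The complement has rank zero, so it vanishes
by Theorem \ref{thm-kollar}. Finally we restrict to $F$.

\subsection{A basis of the higher direct images}
We use the same symbol for a $\dbar$-closed $(0,i)$-form on $N$ and for the
section of $R^ih_*\sO_N$ that it defines.

\begin{prop}
\label{prop-basis}
For $i=0,1,2$, the $\sO_B$-module $R^ih_*\sO_N$ is free, with basis $\{1\}$,
$\{\alpha_x,\alpha_y\}$ and $\{\alpha_x\wedge\alpha_y\}$ respectively. For $i>2$ it
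is zero.
\end{prop}

The proof rests on two lemmas. The first recalls the usual trace map.

\begin{lemma}
\label{lem-trace}
There is an $\sO_B$-linear map $\tau:R^2h_*\sO_N\to\sO_B$ such that, for every
$\dbar$-closed $(0,2)$-form $\beta$ on $N$, the form $\tau(\beta)\,dx\wedge dy$
is equal on $B^\circ$ to the integral of $\sigma^2\wedge\beta$ along the fibers.
\end{lemma}

\begin{proof}
As $h$ is proper and holomorphic, the direct image of currents
$\langle h_*T,\psi\rangle=\langle T,h^*\psi\rangle$ is defined. It is
$\sO_B$-linear, commutes with $\dbar$ and lowers the bidegree by $(2,2)$. Over
$B^\circ$ it acts on smooth forms by integration along the fibers.

Let $U\subseteq B$ be open, and let $\beta$ be a smooth $\dbar$-closed $(0,2)$-form
on $h^{-1}(U)$. Then $h_*(\sigma^2\wedge\beta)$ is a $\dbar$-closed current of
bidegree $(2,0)$. It is therefore a holomorphic $2$-form on all of $U$, which we
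write as $\tau(\beta)\,dx\wedge dy$. If $\beta=\dbar\gamma$, then $\tau(\beta)=0$,
because $h_*(\sigma^2\wedge\gamma)$ has bidegree $(2,-1)$ and so is zero. Thus
$\tau$ is defined on $H^2(h^{-1}(U),\sO_N)$, compatibly with restriction to
smaller open sets.
\end{proof}

\begin{lemma}
\label{lem-volume}
We have $\tau(\alpha_x\wedge\alpha_y)=1$ on all of $B$.
\end{lemma}

\begin{proof}
We compute in the frame of \eqref{eq-sigma}. Since $\eta$ has type $(1,1)$, the
definition of $\alpha_x$ and $\alpha_y$ gives
\[
\eta\equiv\phi_x\wedge\alpha_x+\phi_y\wedge\alpha_y
\]
modulo the ideal generated by $dx$ and $dy$. By \eqref{eq-sigma}, we also have
$\sigma^2=-2\,dx\wedge dy\wedge\phi_x\wedge\phi_y$. Hence
\[
dx\wedge dy\wedge\eta^2
=-2\,dx\wedge dy\wedge\phi_x\wedge\phi_y\wedge\alpha_x\wedge\alpha_y
=\sigma^2\wedge\alpha_x\wedge\alpha_y .
\]
Integrating along the fibers and using \eqref{eq-volume}, we find that the
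holomorphic function $\tau(\alpha_x\wedge\alpha_y)$ is equal to $1$ on the dense
subset $B^\circ$, and therefore on $B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-basis}]
The smooth fibers are $2$-dimensional tori, so the coherent sheaf $R^ih_*\sO_N$
has rank $\binom2i$. It is torsion-free by Theorem \ref{thm-kollar}, since
$\omega_N\cong\sO_N$. In particular it is zero for $i>2$. Consider the
$\sO_B$-linear maps
\begin{align*}
h_*\sO_N&\to\sO_B, & \beta&\mapsto\tau(\beta\,\alpha_x\wedge\alpha_y),\\
R^1h_*\sO_N&\to\sO_B^{\oplus2}, &
\beta&\mapsto\big(\tau(\beta\wedge\alpha_y),\,\tau(\alpha_x\wedge\beta)\big),\\
R^2h_*\sO_N&\to\sO_B, & \beta&\mapsto\tau(\beta).
\end{align*}
By Lemma \ref{lem-volume}, each of them sends the proposed basis to the standard
basis. Hence each is surjective, and its kernel is torsion-free of rank zero. So
the three maps are isomorphisms.
\end{proof}

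\begin{rem}
The same proof gives Matsushita's isomorphism over a ball of any dimension $n$.
The identity becomes
$\sigma^n\wedge\alpha_1\wedge\dots\wedge\alpha_n
=dx_1\wedge\dots\wedge dx_n\wedge\eta^n$, and one pairs $R^ih_*\sO_N$ with the
products of $n-i$ of the forms $\alpha_j$.
\end{rem}

\subsection{Proof of Theorem \ref{thm-cohomology}}
It remains to pass from $N$ to $F$.

\begin{proof}[Proof of Theorem \ref{thm-cohomology}]
Let $Y\subseteq N$ be the divisor defined by $x$. Since $F$ has codimension $2$ in
the manifold $N$, the functions $x,y$ form a regular sequence along $F$. So we
have exact sequences
\[
0\to\sO_N\xrightarrow{\;x\;}\sO_N\to\sO_Y\to0,\qquad
0\to\sO_Y\xrightarrow{\;y\;}\sO_Y\to\sO_F\to0 .
\]
Write $R^i=R^ih_*\sO_N$. By Proposition \ref{prop-basis}, for every $i$,
multiplication by $x$ is injective on $R^i$, and multiplication by $y$ is
injective on $R^i/xR^i$. The first long exact sequence thus gives
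$R^ih_*\sO_Y=R^i/xR^i$, and the second gives $H^i(F,\sO_F)=R^i/(x,y)R^i$. Hence
the basis of $R^i$ in Proposition \ref{prop-basis} restricts to a basis of
$H^i(F,\sO_F)$.
\end{proof}

\section{Singular points of the base}
\label{sec-base}

We now show that a singular point of $X$ yields an automorphism without fixed
points, and that Corollary \ref{cor-euler} forbids such an automorphism.

\subsection{Construction of a local cover}
The following construction is the one used in \cite{HX22} and \cite{MX26}.

\begin{lemma}
\label{lem-cover}
Let $f:M\to X$ be as in Theorem \ref{thm-main}, and assume that $X$ is singular.
Then there are $h:N\to B$ and $g$ which satisfy the hypotheses of Theorem
\ref{thm-fixed} and such that $g$ has no fixed point.
\end{lemma}

\begin{proof}
Let $o\in X$ be a singular point. By Theorems \ref{thm-fano} and
\ref{thm-quotient}, it has a neighborhood $U=B/G$. Let $\pi:B\to U$ be the quotient
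map, and set $M_U=f^{-1}(U)$ and $Z=f^{-1}(o)$. The pull-back of
$B\setminus\{0\}\to U\setminus\{o\}$ by $f$ is an unramified $G$-covering
$N^*\to M_U\setminus Z$. Since $Z$ has complex codimension $2$ in the manifold
$M_U$, removing it does not change the fundamental group. So this covering extends
to an unramified $G$-covering $q:N\to M_U$. We equip $N$ with the pull-backs of
the symplectic form and of a K\"ahler form of $M$.

Extend the projection $N^*\to B\setminus\{0\}$ by the value $0$ on $q^{-1}(Z)$. The
resulting map $h:N\to B$ is $G$-equivariant and satisfies $\pi\circ h=f\circ q$. It
is continuous because $\pi^{-1}(o)=\{0\}$, hence holomorphic by Riemann's extension
theorem. It is proper because $f\circ q$ is. For $w\neq0$, the map $q$ identifies
$h^{-1}(w)$ with $f^{-1}(\pi(w))$. The central fiber is supported on $q^{-1}(Z)$,
so it is Lagrangian, and it is projective because it is finite over $M$. Thus $h$
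is a local Lagrangian fibration.

Choose $g\in G$ of prime order, and unitary coordinates $x,y$ in which it is
diagonal. Its eigenvalues differ from $1$, since $G$ acts freely on
$B\setminus\{0\}$. On $N$ it acts as a non-trivial deck transformation of $q$, so
it preserves the symplectic form and has no fixed point.
\end{proof}

\subsection{Proof of Theorem \ref{thm-fixed} and Theorem \ref{thm-main}}
We use the multiplicativity of the Euler characteristic: if $S'\to S$ is a finite
\'etale morphism of degree $d$ between projective schemes, reduced or not, then
$\chi(S',\sO_{S'})=d\,\chi(S,\sO_S)$ (see \cite[Prop.~1.1.28]{Laz04}). For a cyclic
covering, which is the only case we need, the reason is simple. The direct image
of $\sO_{S'}$ is $\bigoplus_{k=0}^{d-1}L^k$ for a line bundle $L$ with
$L^d\cong\sO_S$, and the polynomial $k\mapsto\chi(S,L^k)$ is periodic, hence
constant.

\begin{proof}[Proof of Theorem \ref{thm-fixed}]
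Assume that $g$ has no fixed point. As $p$ is prime, $\langle g\rangle$ acts freely
on the projective scheme $F$. So $F\to S=F/\langle g\rangle$ is \'etale of degree
$p$, and $H^i(S,\sO_S)=H^i(F,\sO_F)^g$. Corollary \ref{cor-euler} now gives
\[
0=\chi(F,\sO_F)=p\,\chi(S,\sO_S)\geqslant p,
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-cover} and Theorem \ref{thm-fixed}, the surface $X$ is smooth.
By Theorem \ref{thm-fano}, it is then a smooth del Pezzo surface of Picard number
$1$. Hence $X\cong\p^2$.
\end{proof}

\appendix

\section{A proof without Koll\'ar's theorem}

We give a second proof of Theorem \ref{thm-fixed}, independent of Theorem
\ref{thm-kollar} and of section \ref{sec-cohomology}. It works with the periods of
the smooth fibers. Lemma \ref{lem-exists} adapts A'Campo's idea on the Lefschetz
number of a monodromy \cite{AC73}. Lemma \ref{lem-norm} is an elementary
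substitute for Schmid's estimates of the Hodge norm \cite{Sch73}.

Let $V=\C\,dx\oplus\C\,dy$. We identify $V$ with the space of holomorphic vector
fields on $F_w$ by $dx\mapsto\xi_x$ and $dy\mapsto\xi_y$. Then $F_w\cong V/\Lambda_w$,
and the lattices $\Lambda_w=H_1(F_w,\Z)$ form a local system $\Lambda$ on
$B^\circ$. We call its sections \textit{periods}. By the implicit function theorem
they are holomorphic maps to $V$, that is, holomorphic $1$-forms. Since $g$
preserves $\sigma$, its action on $\Lambda$ agrees with its action on $1$-forms on
$B$.

After replacing $g$ by a power, we have $\lambda=\zeta=e^{2\pi i/p}$ and
$\mu=\zeta^a$ with $0<a<p$. Let $\delta\neq0$ be a holomorphic function near $0$
which vanishes on $B\setminus B^\circ$. Write $\delta(t,ct^a)=t^k\delta_1(t,c)$ with
$\delta_1(0,\cdot)\not\equiv0$, and choose $c_0$ with $\delta_1(0,c_0)\neq0$. We
replace $y$ by $y-c_0x^a$ and shrink $B$; the hypotheses on $g$ are preserved. For
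small $\varepsilon>0$ we then have
\[
W=\{(t,ct^a)\ :\ 0<|t|\leqslant\varepsilon,\ |c|\leqslant\varepsilon\}
\subseteq B^\circ ,
\]
and $g$ acts on $W$ by $(t,c)\mapsto(\zeta t,c)$. The letter $C$ denotes various
positive constants.

\begin{lemma}
\label{lem-exists}
If $g$ has no fixed point, then there is a non-zero period $\theta$ on $W$ with
$g^*\theta=\theta$.
\end{lemma}

\begin{proof}
On the manifold $\{y=0,\ 0<|x|<\varepsilon\}\subseteq N$, let $v$ be the real vector
field orthogonal to the fibers with $dx(v)=ix$. Its length is a constant multiple
of $|x|\,|dy|/|dx\wedge dy|$. We claim that $|v|\to0$ uniformly as $x\to0$.
Otherwise, some point $z_0\in F$ lies in the closure of a set
\[
\{y=0,\ x\neq0,\ |dx\wedge dy|\leqslant C|x|\,|dy|\},
\]
where we now use the Euclidean norms of a chart at $z_0$. This set is
semianalytic. By the curve selection lemma \cite{Loj65}, there is a real analytic
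arc $z(r)$ with $z(0)=z_0$ which lies in it for $r>0$. The function $b(r)=x(z(r))$
satisfies $|b'|\leqslant C|b|$ and $b(0)=0$. So it vanishes identically, a
contradiction.

The flow of $v$ at time $2\pi/p$ is thus a map
$\Phi_t:F_{(t,0)}\to F_{(\zeta t,0)}$ which moves points by a distance tending to
$0$ with $t$. The distance from $z$ to $g(z)$ has a positive lower bound near the
compact set $F$. Hence, for small $t$, the self-map $g^{-1}\Phi_t$ of the torus
$F_{(t,0)}$ has no fixed point. If $T$ is its action on $\Lambda_{(t,0)}$, its
Lefschetz number $\det(1-T)$ is therefore zero, and $T$ fixes a non-zero lattice
vector. Now $\pi_1(W/\langle g\rangle)=\Z$, and $T$ is the monodromy of the local
system induced by $\Lambda$ on $W/\langle g\rangle$. So this vector extends to a
$g$-invariant period on $W$.
\end{proof}

Let $\eta_w$ be the average of $\eta|_{F_w}$ under translations. It is a flat
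K\"ahler form cohomologous to $\eta|_{F_w}$, and it defines norms $\|\cdot\|_w$ on
$V$ and on $V^*$.

\begin{lemma}
\label{lem-norm}
Let $\theta$ be a non-zero period on $W$, and let $u(w)=\|\theta(w)\|_w^{-2}$. Then
$u$ has a positive lower bound on $W$, and $t\mapsto u(t,0)$ is integrable near
$0\in\C$.
\end{lemma}

\begin{proof}
Since $\eta$ is closed, the form $\eta_w$ on $\Lambda_w\otimes\mathbb R$ is locally
constant. Locally, complete $e_1=\theta$ to a flat symplectic basis
$e_1,e_2,e_1',e_2'$. Then $e_1,e_2$ is a complex basis of $V$, and
$e_j'=\sum_k\Pi_{jk}e_k$ with $\Pi$ holomorphic. The relations $\eta_w(e_j,e_k)=0$
and $\eta_w(e_j,e'_k)=\delta_{jk}$ show that $A=\operatorname{Im}\Pi$ is the inverse
of the Gram matrix $(\eta_w(e_j,ie_k))$. Hence
\[
u=\det A/A_{22}=\min_{r\in\mathbb R}\,(A_{11}+2rA_{12}+r^2A_{22})
\]
is a continuous minimum of pluriharmonic functions. So, for each $c$, the function
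$t\mapsto u(t,ct^a)$ is positive and superharmonic on the punctured disc. Such a
function extends superharmonically across $0$. It is therefore locally integrable,
and it is bounded below by its minimum on $|t|=\varepsilon$. We conclude by the
compactness of $W\cap\{|x|=\varepsilon\}$.
\end{proof}

\begin{lemma}
\label{lem-decay}
If $\theta=P\,dx+Q\,dy$ is a non-zero period on $W$, then $tP(t,0)$ and
$t^aQ(t,0)$ tend to $0$ as $t\to0$.
\end{lemma}

\begin{proof}
The form $\phi_y$ of \eqref{eq-sigma} restricts on $F_w$ to an element of $V^*$,
whose value on $\theta$ is $Q$. Since $\|\theta\|$ is bounded by Lemma
\ref{lem-norm}, we obtain, using \eqref{eq-volume},
\[
|Q(w)|^2\leqslant C\|\phi_y\|_w^2=C\int_{F_w}i\,\phi_y\wedge\bar\phi_y\wedge\eta .
\]
Let $D_t=\{x=t,\ |y|<\varepsilon|t|^a\}\subseteq W$. On $h^{-1}(D_t)$ we have
$\sigma\wedge\bar\sigma=(i\,dy\wedge d\bar y)\wedge(i\,\phi_y\wedge\bar\phi_y)$. The
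mean value inequality and Fubini's theorem give
\[
|t^aQ(t,0)|^2\leqslant C\int_{D_t}|Q|^2\,i\,dy\wedge d\bar y
\leqslant C\int_{h^{-1}(D_t)}\sigma\wedge\bar\sigma\wedge\eta
\leqslant C\int_{h^{-1}(D_t)}\eta^3 .
\]
As $t\to0$, we have $\log|x-t|\to\log|x|$ in $L^1_{\mathrm{loc}}(N)$. By the
Poincar\'e--Lelong formula, the divisors $[x=t]$ converge to $[x=0]$ as currents.
So the upper limit of the last integral is at most
$\int_{[x=0]}(\rho\circ h)\,\eta^3$, for any cut-off function $\rho$ on $B$ equal to
$1$ near $0$. This bound tends to $0$ as the support of $\rho$ shrinks, because
the surface $F$ has measure zero in the threefold $\{x=0\}$.

In the same way, the disc $D'_t=\{|x-t|<|t|/2,\ y=0\}$ gives
$|tP(t,0)|^2\leqslant C\int_{h^{-1}(D'_t)}\eta^3$. This tends to $0$, because the
fixed threefold $\{y=0\}$ has locally finite volume and $F$ has measure zero in it.
\end{proof}

\begin{proof}[Second proof of Theorem \ref{thm-fixed}]
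Assume that $g$ has no fixed point, and let $\theta=P\,dx+Q\,dy$ be given by Lemma
\ref{lem-exists}. The holomorphic functions $tP(t,0)$ and $t^aQ(t,0)$ are invariant
under $t\mapsto\zeta t$, and they tend to $0$ by Lemma \ref{lem-decay}. So they are
divisible by $t^p$. As $a<p$, both $P(t,0)$ and $Q(t,0)$ are $O(|t|)$. The norms
$\|dx\|_w$ and $\|dy\|_w$ are bounded on $W$, because $\xi_x$ and $\xi_y$ are bounded
near $F$. Hence $u(t,0)\geqslant C|t|^{-2}$, which contradicts the integrability in
Lemma \ref{lem-norm}.
\end{proof}

\end{document}
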